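# Energy exchange between colliding solitons in the Ostrovsky equation with anomalous dispersion

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Solitons of the Korteweg–de Vries (KdV) equation leave a collision with their original amplitudes, and only their positions are shifted. This property is usually lost when further physical effects are taken into account. An important example is the equation of Ostrovsky (1978), in which large-scale dispersion is added:

$$\frac{\partial}{\partial x}\left(\zeta_t+c_0\zeta_x+\alpha_0\zeta\zeta_x+\beta_0\zeta_{xxx}\right)=\gamma_0\zeta. \tag{1.1}$$

For $\beta_0\gamma_0>0$ it has no solitary waves (Leonov, 1981; Galkin & Stepanyants, 1991). For anomalous dispersion, $\beta_0\gamma_0<0$, solitons of zero mass were found numerically in (Obregon & Stepanyants, 1998). The existence, stability and uniqueness of a single soliton, and its weak rotation limit, have since been studied rigorously (Liu & Varlamov, 2004; Levandosky & Liu, 2007; Liu & Ohta, 2008; Zhang & Liu, 2010; Posukhovskyi & Stefanov, 2020).

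Collisions of these solitons were simulated in (Fariello, Soares & Stepanyants, 2026). In the examples computed there, the interaction produces ripples, the larger soliton grows, and the smaller one shrinks. Repeated collisions on a periodic interval leave a single "champion". The direction of the exchange agrees with the conservation-law argument of (Krylov & Yan'kov, 1980; Zakharov et al., 1988). That argument, however, presupposes radiation and does not determine its amount. We know of no proof of inelasticity for Eq. (1.1), and of no formula for the energy exchanged.

Inelasticity has been proved for several related equations, in particular when one soliton is much smaller than the other (Martel, Merle & Mizumachi, 2010; Muñoz, 2010; Martel & Merle, 2011). These works bound the amplitude changes from above and below. We adopt their strategy of constructing an approximate solution and then proving its stability. Two obstacles are specific to Eq. (1.1). The rotation term is a singular perturbation, which attaches a very long shelf to each soliton. Moreover, long waves overtake the solitons, so the usual monotonicity of the localized energy fails. The picture of a KdV core riding on a long wave is known from formal asymptotics (Chen & Boyd, 2001; Ostrovsky & Stepanyants, 2016).

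The aim of this paper is to solve the collision problem for solitons of large amplitude, with any fixed ratio of speeds different from one. We prove that the collision is inelastic, that the larger soliton gains energy, and that the smaller one loses it. We also obtain the leading terms of both amplitude changes, both phase shifts, and the whole radiated spectrum in explicit form.

## 2. The dimensionless form of the equation and its solitons at weak rotation

We write Eq. (1.1) with anomalous dispersion as

$$\mathcal E(u):=u_t+(u_{xx}+3u^2)_x+\varepsilon^2\partial^{-1}u=0,\qquad \omega(k)=-k^3-\varepsilon^2/k, \tag{2.1}$$

where $\partial^{-1}$ has the symbol $1/(ik)$ and $\omega$ is the linear frequency. The substitution $\bar u=6u/\varepsilon$, $\bar x=-\varepsilon^{1/2}x$, $\bar t=\varepsilon^{3/2}t$ gives the form $(\bar u_{\bar t}-\bar u\bar u_{\bar x}-\bar u_{\bar x\bar x\bar x})_{\bar x}=\bar u$ used by Fariello et al. A speed $c$ becomes $V=-c/\varepsilon$, so small $\varepsilon$ means large amplitude.

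The wave energy, the Hamiltonian and the norm of the phase space $X$ are

$$M=\int u^2,\qquad H=\int u_x^2+\varepsilon^2(\partial^{-1}u)^2-2u^3,\qquad \|u\|_X^2=\int u_x^2+u^2+\varepsilon^2(\partial^{-1}u)^2.$$

The Cauchy problem is globally well posed in $X$, higher Sobolev regularity persists, and $M$ and $H$ are conserved. On bounded time intervals, $\int\|u_x\|_\infty dt$ is bounded in terms of $\varepsilon$ and the $X$-norm of the data (Linares & Milanés, 2006). By a solution we mean one given by this theorem.

We use the following notation.

- $\hat f(k)=\int e^{-ikx}f\,dx$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product.
- Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$. Neither does the small number $\delta>0$, which may be decreased finitely many times.
- $[y]$ is a smooth, even, convex function equal to $|y|$ for $|y|\ge1$.
- $f=O_*(g)$ means $|f^{(n)}(y)|\lesssim g\,\Omega_n(y)$ for all $n$ up to a fixed large order, where $\Omega_n(y)=e^{-\delta|y|}+\varepsilon^ne^{-\delta\varepsilon|y|}$. These bounds are preserved under products.

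The KdV soliton is $Q_c(y)=\frac c2\operatorname{sech}^2(\sqrt c\,y/2)$, with $\int Q_c=2\sqrt c$ and $\int Q_c^2=\frac23c^{3/2}$. An Ostrovsky soliton $\varphi_c(x-ct)$ satisfies

$$(c-\partial^2-\varepsilon^2\partial^{-2})\varphi_c=3\varphi_c^2. \tag{2.2}$$

**Lemma 1.** *For $c$ in a compact subset of $(0,\infty)$ and small $\varepsilon$, Eq. (2.2) has an even solution*

$$\varphi_c=Q_{c+6\varepsilon}+\varepsilon h_c,\qquad h_c(y)=-e^{-\varepsilon[y]/\sqrt c}+O_*(\varepsilon). \tag{2.3}$$

*The expansion may be differentiated in $c$, and $\partial^{-2}\varphi_c$ decays exponentially.*

*Proof.* Define $\Lambda$ and $\lambda$ by $\Lambda^2+\lambda^2=c$, $\Lambda\lambda=\varepsilon$, $\Lambda=\sqrt c+O(\varepsilon^2)$. Let $T_\mu$ be convolution with $\frac\mu2e^{-\mu|y|}$. Then Eq. (2.2) reads

$$\varphi=3G\varphi^2,\qquad G=(T_\Lambda-T_\lambda)/(\Lambda^2-\lambda^2).$$

We work in the space $\mathcal Y$ of even functions with the norm defined by $O_*$. On this space $T_\Lambda/(\Lambda^2-\lambda^2)=(c-\partial^2)^{-1}+O(\varepsilon^2)$, and $T_\lambda$ is uniformly bounded. If $f$ and its derivatives are $O(e^{-\delta|y|})$, then

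$$T_\lambda f=\tfrac\lambda2\Big(\int f\Big)e^{-\lambda[y]}+O_*(\varepsilon^2). \tag{2.4}$$

For $T_\lambda f$ and its first derivative these facts are read from the kernel. For higher derivatives they follow from $(T_\lambda f)''=\lambda^2(T_\lambda f-f)$.

Put $\varphi^0=Q_{c+6\varepsilon}-\varepsilon e^{-\varepsilon[y]/\sqrt c}$. The equation for $Q_{c+6\varepsilon}$ gives $3(\varphi^0)^2=(c-\partial^2)Q_{c+6\varepsilon}+O_*(\varepsilon^2)$. Hence $3G(\varphi^0)^2=\varphi^0+O_*(\varepsilon^2)$ by Eq. (2.4). Also, the linearization $\rho\mapsto6G(\varphi^0\rho)$ equals $\mathcal K+O(\varepsilon)$, where $\mathcal K=6(c-\partial^2)^{-1}Q_c$.

On bounded continuous even functions $\mathcal K$ is compact. The operator $1-\mathcal K$ is injective there, because the bounded kernel of $L=c-\partial^2-6Q_c$ is spanned by the odd function $Q_c'$. Since $\mathcal K$ smooths and localizes, $(1-\mathcal K)^{-1}$ is uniformly bounded on $\mathcal Y$.

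The contraction principle now gives $\varphi_c=\varphi^0+O_*(\varepsilon^2)$. The argument applies in a fixed complex neighbourhood of the values of $c$, so Cauchy's estimates control the $c$-derivatives. Finally, $\partial^{-2}\varphi_c=-3(\Lambda^2-\partial^2)^{-1}(\lambda^2-\partial^2)^{-1}\varphi_c^2$. ∎

Thus a soliton is a KdV core on a negative shelf of depth $\varepsilon$ and width of order $1/\varepsilon$. Lemma 1 implies $|h_c^{(n)}|\lesssim\varepsilon\Omega_{n-1}$ for $n\ge1$. Because $\int\varphi_c=0$, it also implies $|\partial^{-1}\partial_c^m\varphi_c|\lesssim e^{-\delta\varepsilon|y|}$. Together with Eq. (2.2), it gives

$$\frac{d}{dc}M(\varphi_c)=\sqrt c+O(\varepsilon),\qquad \frac d{dc}H(\varphi_c)=-c\,\frac d{dc}M(\varphi_c). \tag{2.5}$$

## 3. Soliton interaction

Fix $c_1>c_2>0$ and put

$$a=\sqrt{c_1},\qquad b=\sqrt{c_2},\qquad D=c_1-c_2,\qquad \ell=\ln\frac{a+b}{a-b}.$$

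We call a solution *incoming* if, for every $n$,

$$\|u(t)-\varphi_{c_1}(\cdot-c_1t)-\varphi_{c_2}(\cdot-c_2t)\|_X=O(|t|^{-n}),\qquad t\to-\infty. \tag{3.1}$$

The constants in (3.1) may depend on the solution. Other initial phases reduce to these by translations in $t$ and $x$.

The outcome of the collision is governed by the function

$$F(p)=-\frac{4Dp^2}{3(1+a^2p^2)(1+b^2p^2)}\left[\ell-\frac{2ab\,(a^4-8a^2b^2+b^4)\,p^2}{(b^2+a^4p^2)(a^2+b^4p^2)}\right]. \tag{3.2}$$

It does not vanish for $p\neq0$. Indeed, the denominator in the bracket is at least $a^6p^2$, and $a^4-8a^2b^2+b^4<a^4$. So the fraction is less than $2b/a$, which is less than $\ell$. Consequently the constants

$$K_1=\frac{9}{2\pi aD}\int_{\mathbb R}(1+b^2p^2)F^2dp,\qquad K_2=\frac{9}{2\pi bD}\int_{\mathbb R}(1+a^2p^2)F^2dp \tag{3.3}$$

are positive. We also define

$$\Delta_1=\frac{2\ell}a+\frac{4b(3b^2-a^2)}{D^2},\qquad \Delta_2=-\frac{2\ell}b-\frac{4a(3a^2-b^2)}{D^2}, \tag{3.4}$$

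and the free linear wave $\eta_\infty$ given by

$$\hat\eta_\infty(t,k)=-3ik\,F(k/\varepsilon)\,e^{-i\omega(k)t}\,\mathbf 1_{|k|\le1}. \tag{3.5}$$

**Theorem.** *For every $c_1>c_2>0$ there are $\theta,\varepsilon_0>0$ such that an incoming solution exists for $0<\varepsilon<\varepsilon_0$. For $\varepsilon^{-1}\ln^2\varepsilon\le t\le T_\varepsilon:=\varepsilon^{-1-\theta}$, every incoming solution has the form*

$$u(t,x)=\varphi_{c_1^+(t)}\big(x-x_1^+(t)\big)+\varphi_{c_2^+(t)}\big(x-x_2^+(t)\big)+\eta(t,x),$$

*where $\eta$ is orthogonal to both solitons and to their $x$-derivatives. As $\varepsilon\to0$, uniformly on this interval,*

$$c_1^+=c_1+(K_1+o(1))\,\varepsilon^3,\qquad c_2^+=c_2-(K_2+o(1))\,\varepsilon^3, \tag{3.6}$$

$$x_j^+=c_jt+\Delta_j+o(1),\qquad \|\eta-\eta_\infty\|_X=o(\varepsilon^{3/2}). \tag{3.7}$$

*In particular, the radiated energy is $M(\eta)=\frac{9\varepsilon^3}{2\pi}\big(\int p^2F^2dp+o(1)\big)$.*

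**Corollary.** *For small $\varepsilon$, an incoming solution cannot converge as $t\to+\infty$, at the rate (3.1), to a sum $\sum_j\varphi_{c_j}(\cdot-c_jt-y_j)$ with $|y_1-y_2|\le DT_\varepsilon/2$.*

By Eq. (2.3), the amplitudes change by half as much as the speeds, to leading order. In the variables of Fariello et al., the relative amplitude changes are therefore proportional to the inverse cube of the amplitude.

The first terms in Eq. (3.4) are the KdV phase shifts. The second terms show that the shifts *do not* tend to their KdV values as $\varepsilon\to0$. A shelf of depth $\varepsilon$ acts on the other soliton for a time of order $1/\varepsilon$.

Sections 4–7 contain the proof.

## 4. Approximate description of the collision

Let $s$ denote the time variable of the approximate solution. Put

$$\Theta(s)=\Omega_1(s),\qquad \chi(s)=\frac{d[s]}{ds},\qquad e_1=e^{-\varepsilon D[s]/b},\qquad e_2=e^{-\varepsilon D[s]/a}.$$

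Note that $\int\Theta\,ds\lesssim1$. To leading order, $-\varepsilon e_j$ is the shelf of the other soliton at the position of soliton $j$. Define

$$\gamma_1=\frac{4c_1}D,\qquad \gamma_2=-\frac{4c_2}D,\qquad \tilde c_j(s)=c_j+\varepsilon\gamma_je_j,\qquad \sigma_j(s)=-\frac{\dot{\tilde c}_j}{4c_j},$$

$$\kappa_j^2=c_j+\varepsilon\gamma_j+6\varepsilon,\qquad \tilde\ell=\ln\frac{\kappa_1+\kappa_2}{\kappa_1-\kappa_2},\qquad d_1=\frac{\tilde\ell\dot\chi}{\kappa_1},\qquad d_2=-\frac{\tilde\ell\dot\chi}{\kappa_2}.$$

The soliton paths are given by

$$\dot x_j=\tilde c_j-6\varepsilon e_j+d_j,\qquad x_j(0)=0. \tag{4.1}$$

Thus $\dot x_j-c_j=O(\Theta)$. As $s\to\pm\infty$, $x_j-c_js$ tends exponentially to $\pm\Delta_j^\varepsilon/2$, and integrating Eq. (4.1) gives $\Delta_j^\varepsilon\to\Delta_j$ as $\varepsilon\to0$.

Write $y_j=x-x_j(s)$ and

$$\varphi_j=\varphi_{c_j}(y_j),\qquad R=\varphi_1+\varphi_2,\qquad \Phi_j=\varphi_{\tilde c_j}(y_j)=q_j+\varepsilon h_j,$$

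where $q_j$ and $h_j$ are the core and the shelf from Eq. (2.3). From now on, $O_*$ refers to the weights $\Omega_n(y_1)+\Omega_n(y_2)$, and a prime denotes $\partial_x$.

**Overlap of the cores.** Put $\zeta_j=\kappa_j\big(x-(\kappa_j^2-12\varepsilon)s\big)$ and

$$\tau=1+e^{\tilde\ell}(e^{\zeta_1}+e^{\zeta_2})+e^{\zeta_1+\zeta_2},\qquad \tau_1=1+e^{\zeta_1-\chi\tilde\ell},\qquad \tau_2=1+e^{\zeta_2+\chi\tilde\ell}.$$

The function $S=2\partial_x^2\ln\tau$ is the two-soliton solution of Hirota (1971) in a moving frame. It satisfies $S_s+S'''+6SS'=12\varepsilon S'$. Let $q_j^*=2\partial_x^2\ln\tau_j$ and

$$I=S-q_1^*-q_2^*=2\partial_x^2\ln\frac{\tau}{\tau_1\tau_2}.$$

We have $\tau-\tau_1\tau_2=(e^{\tilde\ell}-e^{-\chi\tilde\ell})e^{\zeta_1}+(e^{\tilde\ell}-e^{\chi\tilde\ell})e^{\zeta_2}$. The first term vanishes for $s\le-1$ and the second for $s\ge1$. It follows that $\partial^{-2}I$ and all its derivatives are $O(e^{-\delta(|s|+|x|)})$.

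The function $q_j^*$ is a KdV profile with parameter $\kappa_j^2$, moving with velocity $\kappa_j^2-12\varepsilon+d_j$. Since $1-e_j\lesssim\varepsilon(1+|s|)$, its parameter and centre differ from those of $q_j$ by $O(\varepsilon^2(1+s^2))$.

**Deformation of a core on a sloping shelf.** For $Q=Q_{c_j}$, let

$$W_j=-\frac1{c_j}\big(y^2Q'+4yQ+2P\big),\qquad P=\int_0^yQ=-\frac{Q'}Q.$$

Direct calculation gives $L(y^2Q'+4yQ)=-10Q'-4c_jyQ$ and $LP=c_jP+5Q'$. Therefore

$$(LW_j)'=2Q+4yQ'. \tag{4.2}$$

Let $\mathcal W_j$ be an odd function with $\mathcal W_j''=W_j$. Let $\psi$ be a smooth even cutoff equal to $1$ on $[-1,1]$, and put $W_j^\varepsilon=(\psi(\varepsilon y)\mathcal W_j)''$. Then $W_j^\varepsilon=O_*(1)$ and $\partial^{-1}W_j^\varepsilon=O_*(1/\varepsilon)$, and Eq. (4.2) holds for $W_j^\varepsilon$ up to $O_*(\varepsilon)$.

The approximate solution is

$$U=\Phi_1+\Phi_2+I+Z,\qquad Z=Z_1+Z_2,\qquad Z_j=\sigma_j(s)W_j^\varepsilon(y_j).$$

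Since $|\sigma_j|\lesssim\varepsilon^2e^{-\delta\varepsilon|s|}$ and $|\dot\sigma_j|\lesssim\varepsilon^2\Theta$, the bounds above give

$$\|U-R\|_X+\|(U-R)'\|_X+\Big\|U_s+\sum_jc_j\varphi_j'\Big\|_X\lesssim\Theta. \tag{4.3}$$

**Lemma 2.** *We have $\mathcal E(U)=r+\sum_j\mu_j(s)\varphi_j'$, where*

$$r=O_*(\varepsilon^2\Theta),\qquad \int r\,dx=0,\qquad |\mu_j|\lesssim\varepsilon^2e^{-\delta\varepsilon|s|}.$$

*Proof.* Subtracting the equations for $S$ and $q_j^*$ gives the identity

$$\begin{aligned}\mathcal E(U-Z)={}&\sum_j\Big[\dot{\tilde c}_j\,\partial_c\Phi_j+6\varepsilon e_j\Phi_j'-d_j(\Phi_j-q_j^*)'\Big]+6(\Phi_1\Phi_2-q_1^*q_2^*)'\\&+6\big((\Phi_1+\Phi_2-q_1^*-q_2^*+2\varepsilon)I\big)'+\varepsilon^2\partial^{-1}I.\end{aligned}$$

The function $\Phi_j-q_j^*+\varepsilon$ and its derivatives are $O(\varepsilon^2(1+s^2+|x|))$, and $h_j'=O_*(\varepsilon)$. Hence the terms containing $I$ or $d_j$ are $O_*(\varepsilon^2e^{-\delta|s|})$, and so is $q_1q_2-q_1^*q_2^*$. Also $\varepsilon^2(h_1h_2)'=O_*(\varepsilon^3e^{-\delta\varepsilon|s|})$. Modulo $O_*(\varepsilon^2\Theta)$, there remains

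$$\sum_j\Big[\dot{\tilde c}_j\,\partial_cq_j+6\varepsilon e_jq_j'+6\varepsilon(q_jh_i)'\Big],\qquad i=3-j. \tag{4.4}$$

By Lemma 1 and $x_1-x_2=Ds+O(1)$, at the point $x=x_j$ we have

$$\varepsilon h_i=-\varepsilon e_j+O(\varepsilon^2e^{-\delta\varepsilon|s|}),\qquad \varepsilon h_i'=\sigma_j+O(\varepsilon^2\Theta).$$

The higher derivatives of $\varepsilon h_i$ are $O(\varepsilon^2\Theta e^{\delta|y_j|})$. We expand $h_i$ about $x_j$ and use $c\,\partial_cQ=Q+yQ'/2$. Then the $j$-th term of (4.4) becomes

$$\sigma_j\big[-4Q-2yQ'+6(yQ)'\big]=\sigma_j(2Q+4yQ'),\qquad Q=Q_{c_j},\quad y=y_j, \tag{4.5}$$

up to $O_*(\varepsilon^2\Theta)$ and a multiple of $q_j'$ of the size allowed for $\mu_j$.

Adding $Z$ contributes

$$Z_s+Z'''+6((U-Z)Z)'+3(Z^2)'+\varepsilon^2\partial^{-1}Z.$$

The last two terms are $O_*(\varepsilon^2\Theta)$, as are $\dot\sigma_jW_j^\varepsilon$ and $(\dot x_j-c_j)Z_j'$. Moreover, $U-Z=Q_{c_j}(y_j)+q_i+O_*(\varepsilon+e^{-\delta|s|})$. So, modulo $O_*(\varepsilon^2\Theta)$, the function $Z_j$ contributes $-\sigma_j(LW_j^\varepsilon)'+6(q_iZ_j)'$.

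The first of these terms cancels (4.5) by Eq. (4.2). The second equals $6Z_j(s,x_i)q_i'+O_*(\varepsilon^2\Theta)$, because $|Z_j^{(n)}|\lesssim\varepsilon^2\Omega_1(y_j)$ for $n\ge1$. Replacing $q_j'$ by $\varphi_j'$ in the $\mu_j$-terms costs $O_*(\varepsilon^2\Theta)$. Finally, $\int r=0$ because $\partial^{-2}U$ decays at infinity. ∎

## 5. Radiation of long waves

The residual $r$ is the source of the radiation. Write $k=\varepsilon p$. Lemma 2 gives $\|r'\|_{L^1}+\|r''\|_{L^1}\lesssim\varepsilon^2\Theta$ and $\|xr\|_{L^1}\lesssim\Theta$. Since $\int r=0$, we obtain

$$|\hat r(s,k)|\lesssim\varepsilon\,\Theta(s)\,\frac{|p|}{(1+p^2)(1+|k|)}. \tag{5.1}$$

**Lemma 3.** *For each fixed $p\ne0$,*

$$\lim_{\varepsilon\to0}\ \frac1\varepsilon\int_{\mathbb R}e^{i\omega(\varepsilon p)s}\,\hat r(s,\varepsilon p)\,ds=3ipF(p).$$

*Proof.* We have $\mathcal E(\varphi_j)=-(\dot x_j-c_j)\varphi_j'$ and

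$$\mathcal E(U)-\sum_j\mathcal E(\varphi_j)=(\partial_s+\partial_x^3+\varepsilon^2\partial^{-1})(U-R)+3(U^2-\varphi_1^2-\varphi_2^2)'.$$

Multiply by $e^{i(\omega s-kx)}$ and integrate. The linear term drops out, since $U-R\to0$ in $L^1$ as $s\to\pm\infty$. Thus $\int e^{i\omega s}\hat r\,ds=3ikF_\varepsilon$, where

$$F_\varepsilon=\iint e^{i(\omega s-kx)}\Big[U^2-\varphi_1^2-\varphi_2^2-\frac13\sum_j(\dot x_j-c_j+\mu_j)\varphi_j\Big]dx\,ds.$$

Along the $j$-th path the exponential tends to $e^{-i(c_jp+1/p)T}$, with $T=\varepsilon s$ fixed. Hence its integral against $\varepsilon e_j\,ds$ tends to $J_j$, where

$$J_1=\int e^{-D|T|/b-i(c_1p+1/p)T}dT=\frac{2Dbp^2}{(b^2+a^4p^2)(1+b^2p^2)},\qquad J_2=\frac{2Dap^2}{(a^2+b^4p^2)(1+a^2p^2)}.$$

We now take the limit of each term by dominated convergence.

(i) By Eq. (2.3), $\hat\varphi_c(\varepsilon p)\to2c^{3/2}p^2/(1+cp^2)$. Also $\int|\mu_j|ds=O(\varepsilon)$. By Eq. (4.1), the $j$-th term of the last sum in $F_\varepsilon$ contributes

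$$-\frac{2c_j^{3/2}p^2}{3(1+c_jp^2)}\Big[\pm\frac{2\ell}{\sqrt{c_j}}+(\gamma_j-6)J_j\Big],$$

with the upper sign for $j=1$.

(ii) The remaining part of the integrand is

$$\sum_j(\Phi_j^2-\varphi_j^2+2\varepsilon q_jh_i)+2\varepsilon^2h_1h_2+\big\{2q_1q_2+2(\Phi_1+\Phi_2)I+I^2\big\}+(2U-Z)Z.$$

The last term has norm $O(\varepsilon)$ in $L^1(dx\,ds)$. The expression in braces equals $S^2-(q_1^*)^2-(q_2^*)^2$ up to $O(\varepsilon e^{-\delta(|s|+|x|)})$. This difference has zero integral in $x$, because KdV conserves $\int S^2$. It is localized in $(s,x)$, where the exponential tends to $1$. So neither term contributes.

(iii) The term $\Phi_j^2-\varphi_j^2$ contributes $\gamma_j\sqrt{c_j}\,J_j$, and $2\varepsilon q_jh_i$ contributes $-4\sqrt{c_j}\,J_j$.

(iv) In the variables $\varepsilon(x-c_1s)$ and $\varepsilon(x-c_2s)$, the limiting integral of $2\varepsilon^2h_1h_2$ factorizes and equals $2DJ_1J_2$.

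Put $\Pi_0=(1+a^2p^2)(1+b^2p^2)$ and $\Pi_1=(b^2+a^4p^2)(a^2+b^4p^2)$. The terms with $\ell$ add up to $-4\ell Dp^2/(3\Pi_0)$. The terms linear in $J_1$ and $J_2$ add up to

$$\frac{8abp^2}{3\Pi_0}\left[\frac{3b^2+a^4p^2}{b^2+a^4p^2}-\frac{3a^2+b^4p^2}{a^2+b^4p^2}\right]=-\frac{16ab(a^6-b^6)p^4}{3\Pi_0\Pi_1}.$$

Also $2DJ_1J_2=8abD^3p^4/(\Pi_0\Pi_1)$. Since $3D^2-2(a^4+a^2b^2+b^4)=a^4-8a^2b^2+b^4$, the total is $F(p)$. ∎

Let $\Pi$ be the Fourier projection on $\varepsilon^{4/3}\le|k|\le\varepsilon^{2/3}$. Define $z$ by

$$z_s+z'''+\varepsilon^2\partial^{-1}z=-\Pi r,\qquad z(-\infty)=0,$$

and set $Y=U+z$. We use the abbreviations

$$\Gamma(s)=e^{-\delta\varepsilon\max(-s,0)},\qquad \Theta_1=\Theta+\varepsilon^{3/2}\mathbf 1_{s>0},\qquad \varrho=\varepsilon^{5/3}(\Theta+\varepsilon\Gamma).$$

By Eq. (5.1), $|\hat z|\lesssim\varepsilon\Gamma|p|/(1+p^2)$. This and Eq. (5.1) itself give

$$\|z\|_X\lesssim\varepsilon^{3/2}\Gamma,\quad \|z\|_\infty\lesssim\varepsilon^{5/3}\Gamma,\quad \|z'\|_{W^{1,\infty}}\lesssim\varepsilon^{8/3}\Gamma,\quad \|(1-\Pi)r\|_X\lesssim\varepsilon^{5/3}\Theta. \tag{5.2}$$

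Since $|k|$ and $|\omega|$ are at most $1$ on the support of $\hat z$, estimate (4.3) holds for $Y$, with $\Theta_1$ in place of $\Theta$.

The residual of $Y$ is $\mathcal E(U)-\Pi r+(6Uz+3z^2)'$. We split its last part as

$$(6Uz+3z^2)'=6\sum_jz(s,x_j)\varphi_j'+\Big(6\sum_j\varphi_j\,\big(z-z(s,x_j)\big)+6(U-R)z+3z^2\Big)'.$$

Apply $\|f'\|_X\lesssim\varepsilon\|f\|_{L^2}+\|f'\|_{H^1}$ to the second term, together with Eqs. (2.3), (4.3) and (5.2). The result is

$$\mathcal E(Y)=\tilde r+\sum_j\tilde\mu_j\varphi_j',\qquad \|\tilde r\|_X\lesssim\varrho,\qquad |\tilde\mu_j|\lesssim\varepsilon^{5/3}\Gamma. \tag{5.3}$$

Finally, $e^{i\omega s}\hat z=-\int_{-\infty}^se^{i\omega s'}\widehat{\Pi r}\,ds'$. Lemma 3, the bound (5.1) and dominated convergence in $p$ yield

$$\|z(s)-\eta_\infty(s)\|_X=o(\varepsilon^{3/2})\qquad\text{uniformly for }s\ge\tfrac12\varepsilon^{-1}\ln^2\varepsilon. \tag{5.4}$$

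Dominated convergence also shows that bounded translations in $t$ and $x$ change $\eta_\infty$ by only $o(\varepsilon^{3/2})$.

## 6. Robustness of the approximate solution

**Lemma 4.** *There are $n\ge2$ and $\theta>0$ such that the following holds for small $\varepsilon$. Let $u$ be a solution and let $t_0\le-2/\varepsilon$. Suppose that*

$$A_0:=(\varepsilon|t_0|)^n\|u(t_0)-Y(t_0)\|_X\le\varepsilon^{5/3}.$$

*Then*

$$\|u(t)-Y(t)\|_X\lesssim A_0/\varepsilon+\varepsilon^{2/3}e^{-\delta\varepsilon|t|}\qquad\text{for }t_0\le t\le0. \tag{6.1}$$

*For each $t\in[0,2T_\varepsilon]$ there are $s$ and $\xi$ such that*

$$\|u(t,\cdot+\xi)-Y(s)\|_X\lesssim\varepsilon^{8/5},\qquad |s-t|+|\xi|\lesssim\varepsilon^{3/5}. \tag{6.2}$$

*Proof.* **Step 1: modulation.** Write $u(t,x+\xi(t))=Y(s(t),x)+w(t,x)$, and put

$$N=\|w\|_X,\qquad v=\partial^{-1}w,\qquad B=6Yw+3w^2.$$

We argue on the maximal interval where $N$ is below a small constant and $\int_{t_0}^tN\le1$. Fix a large $T_0$ independent of $\varepsilon$.

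For $|s|\ge T_0$, choose $s$ and $\xi$ so that $\langle w,\varphi_j'\rangle=0$ for $j=1,2$. The implicit function theorem allows this, since the rows of the Jacobian are close to $\|Q_{c_j}'\|_{L^2}^2(c_j,1)$. With $m=|\dot s-1|+|\dot\xi|$, Eq. (5.3) gives

$$w_t=-(w_{xx}+B)_x-\varepsilon^2v+\dot\xi w_x+\sum_j\nu_j\varphi_j'+g,$$

where $\nu_j=c_j(\dot s-1)+\dot\xi-\tilde\mu_j$ and $\|g\|_X\lesssim\varrho+\Theta_1m$. Differentiating the orthogonality conditions gives $|\nu_j|\lesssim N+\varrho+(\Theta_1+N)m$. Hence

$$m+|\nu_1|+|\nu_2|\lesssim N+\varepsilon^{5/3}\Gamma,\qquad \|g\|_X\lesssim\varrho+\Theta_1N. \tag{6.3}$$

Next let $a_j=\langle w,\varphi_j\rangle$. By Eq. (2.2) and orthogonality,

$$\dot a_j=6\langle w,(Y-\varphi_j)\varphi_j'\rangle+3\langle w^2,\varphi_j'\rangle+\nu_i\langle\varphi_i',\varphi_j\rangle+\langle g,\varphi_j\rangle,\qquad i=3-j.$$

Therefore

$$|\dot a_j|\lesssim(\Theta_1+N)N+\varrho. \tag{6.4}$$

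**Step 2: a weighted functional.** We adapt the localized energies of (Martel, Merle & Tsai, 2002; Martel, 2005), leaving the rotation term unweighted:

$$\mathcal F=\int\alpha\,(w_x^2-6Yw^2-2w^3)+\beta w^2+\varepsilon^2v^2.$$

Let $\beta_*$ be smooth and nondecreasing, equal to $c_2$ on $(-\infty,c_2+D/3]$ and to $c_1$ on $[c_1-D/3,\infty)$. The weights are chosen as follows.

| Zone | Range of $s$ | $\alpha$ | $\beta$ |
|---|---|---|---|
| A | $s\le-1/\varepsilon$ | $1$ | $\beta_*(x/s)$ |
| B | $-1/\varepsilon\le s\le-T_0$ | $c_1/\beta_*(x/s)$ | $c_1$ |
| C | $s\ge T_0$ | $1$ | $\beta_*(x/s)$ |

In every zone, $\beta=\alpha c_j$ within a distance of order $|s|$ from soliton $j$. Where the weights vary, $x/s>0$ and $|Y|+|Y_x|\lesssim\Theta_1$. In zones B and C, $\alpha_x\ge0$ and $\beta_x\ge0$.

We use the coercivity of the KdV soliton (Weinstein, 1985): for some $c',C>0$,

$$\langle Lf,f\rangle\ge c'\|f\|_{H^1}^2-C\big(\langle f,Q_c\rangle^2+\langle f,Q_c'\rangle^2\big).$$

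Take a smooth quadratic partition of unity in $x/s$, with one piece near each soliton and one away from both. The localization error is $O(s^{-2}N^2)$. Also $\varphi_{c_j}-Q_{c_j}=O(\varepsilon^{1/2})$ in $H^2$. Hence, for a suitable $C_0$, large $T_0$ and small $\varepsilon$ and $N$, the functional

$$\mathcal G=\mathcal F+C_0(a_1^2+a_2^2)$$

is comparable to $N^2$.

**Step 3: growth of the functional.** Integration by parts gives

$$\begin{aligned}\dot{\mathcal F}={}&-3\int(\alpha_xw_{xx}^2+\beta_xw_x^2)-\dot s\int\frac xs\,(\alpha_xw_x^2+\beta_xw^2)\\
&+\varepsilon^2\int\big[\beta_xv^2+\alpha_xw^2+2(\alpha-1)Bv\big]\\
&+\int\big[4w_x(\alpha_xB)_x-2\alpha_{xx}w_xB-\alpha_xB^2+\beta_x(6Yw^2+4w^3)-\dot s\alpha_s(6Yw^2+2w^3)\big]\\
&+\int\big[\alpha_{xxx}w_x^2+\beta_{xxx}w^2-6(\dot s\alpha Y_s+\beta Y_x)w^2\big]\\
&+\mathcal F'(w)\Big[\dot\xi w_x+\sum_j\nu_j\varphi_j'+g\Big].\end{aligned} \tag{6.5}$$

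We compute with smooth solutions. The only term containing $w_{xx}$ is discarded below, so the resulting inequality extends to $X$ by continuous dependence.

The first line is nonpositive in zones B and C. In zone A it is $O(N^2/|s|)$, because $\alpha_x=0$ there.

The second line contains the flux carried by long waves, which has the unfavourable sign in zone C. We use $\|v\|_\infty^2\le2\|v\|_{L^2}\|w\|_{L^2}\lesssim N^2/\varepsilon$, together with $\|\beta_x\|_{L^1}\lesssim1$ and $\|\beta_x\|_\infty\lesssim1/|s|$. These give

$$\varepsilon^2\int|\beta_x|v^2\lesssim\min(\varepsilon,1/|s|)\,N^2.$$

The other two terms of this line occur only in zone B. They are $O(\varepsilon^{3/2}N^2)$, since $\|B\|_{L^1}\lesssim N$.

The third line is $O((\Theta_1+N)N^2)$. The fourth is $O((|s|^{-3}+\Theta_1+m)N^2)$, because

$$\alpha Y_s+\beta Y_x=\sum_j(\beta-\alpha c_j)\varphi_j'+O(\Theta_1)=O(\Theta_1).$$

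In the last line, $\mathcal F'(w)[w_x]=O(N^2)$ and $|\mathcal F'(w)[g]|\lesssim N\|g\|_X$. By Eq. (2.2),

$$\mathcal F'(w)[\varphi_j']=2\big\langle w,\ (\alpha-1)\varepsilon^2\partial^{-1}\varphi_j-\alpha_x\varphi_j''-6\alpha(Y-\varphi_j)\varphi_j'+(\beta-\alpha c_j)\varphi_j'\big\rangle+O(N^2).$$

This is $O((\Theta_1+N)N)$, plus $O(\varepsilon^{3/2}N)$ in zone B.

Combining these bounds with Eqs. (6.3) and (6.4), we find in all three zones

$$\dot{\mathcal G}\lesssim\Big(\Theta_1+|s|^{-3}+N+\frac{\varepsilon}{1+\varepsilon|s|}\Big)\mathcal G+\varrho\sqrt{\mathcal G}. \tag{6.6}$$

**Step 4: conclusion.** For $|s|\le T_0$ we put $\dot s=1$ and $\dot\xi=0$, and take $\alpha=1$ and $\beta$ a large constant. Then $\mathcal F$ is comparable to $N^2$, and Eq. (6.5) gives $\dot{\mathcal F}\lesssim\mathcal F+\varepsilon^{5/3}\sqrt{\mathcal F}$. Just after $s=T_0$ we restore orthogonality, which changes $s$, $\xi$ and $w$ by $O(N)$. Each change of zone costs a constant factor.

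The first three coefficients in Eq. (6.6) have uniformly bounded integrals up to time $\varepsilon^{-3/2}$. The fourth produces a power of $1+\varepsilon|s|$. Gronwall's inequality therefore gives, for some $n\ge2$ depending only on $c_1$ and $c_2$,

$$N\lesssim A_0(1+\varepsilon|s|)^{-n}+\varepsilon^{5/3}e^{-\delta\varepsilon|s|}\quad(s\le0),\qquad N\lesssim\varepsilon^{5/3}(1+\varepsilon s)^n\quad(s\ge0).$$

Choose $\theta=1/(15(n+1))$. Up to time $2T_\varepsilon$ we then have $N\lesssim\varepsilon^{8/5}$ and $\int N\,dt\lesssim\varepsilon^{3/5}$, so the standing assumptions of Step 1 persist. Integrating the bound on $m$ in Eq. (6.3), and using $\|Y_s\|_X+\|Y_x\|_X\lesssim1$, gives Eqs. (6.1) and (6.2). ∎

## 7. Soliton parameters after the interaction

**Existence.** As $t\to-\infty$, $Y(t)$ approaches $\sum_j\varphi_{c_j}(\cdot-c_jt+\Delta_j^\varepsilon/2)$ exponentially fast. Let $u_l$ be the solution with $u_l(-l)=Y(-l)$. For large $l$ it satisfies Eq. (6.1) with $A_0=0$.

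By the conservation laws and the Gagliardo–Nirenberg inequality, the $u_l$ are bounded in $L^\infty(\mathbb R;X)$. A subsequence therefore converges locally uniformly to a weak solution $u$. By Fatou's lemma, $u_x\in L^1_{\rm loc}(\mathbb R;L^\infty)$. Two solutions in this class obey

$$\frac d{dt}\|u-\tilde u\|_{L^2}^2\lesssim(\|u_x\|_\infty+\|\tilde u_x\|_\infty)\|u-\tilde u\|_{L^2}^2,$$

so $u$ is the solution of Section 2 with data $u(0)$. Estimate (6.1) passes to the limit. After a bounded translation in $t$ and $x$, the solution $u$ is incoming.

**Outgoing state.** Take any incoming solution and undo this translation. Then $A_0\to0$ as $t_0\to-\infty$, so Lemma 4 applies.

On the time interval of the theorem, $U-R$ and all interactions between the two solitons are $O(\varepsilon^{10})$. By Eq. (6.2), $u(t,\cdot+\xi)=R(s)+z(s)+O(\varepsilon^{8/5})$ in $X$. By Eq. (5.2), the products $\langle z,\varphi_j\rangle$ and $\langle z,\varphi_j'\rangle$ are $O(\varepsilon^{5/3})$.

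Since $\langle\partial_c\varphi_c,\varphi_c\rangle$ is bounded away from zero, the implicit function theorem gives the orthogonal decomposition stated in the theorem, with

$$|c_j^+-c_j|+|x_j^+-x_j(s)-\xi|+\|\eta(t,\cdot+\xi)-z(s)\|_X\lesssim\varepsilon^{8/5}. \tag{7.1}$$

Together with Eqs. (4.1), (5.4) and (6.2), this proves Eq. (3.7).

**Energy balance.** The speed changes are smaller than the error in Eq. (7.1), but the conservation laws determine them. Letting $t\to-\infty$ gives $M(u)=\sum_jM(\varphi_{c_j})$ and $H(u)=\sum_jH(\varphi_{c_j})$.

Now expand $M$ and $H$ about the outgoing solitons. The terms linear in $\eta$ are $O(\varepsilon^{10})$, by orthogonality and Eq. (2.2). The term $\int\eta^3$ is $O(\varepsilon^{9/2})$. By Eqs. (5.2) and (7.1), the integral of a soliton times $\eta^2$ is $O(\varepsilon^{16/5})$. By Eq. (3.7), the remaining quadratic terms of $M$ and $H$ are, up to $o(\varepsilon^3)$,

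$$M_r=\frac{9\varepsilon^3}{2\pi}\int p^2F^2dp,\qquad H_r=\frac{9\varepsilon^3}{2\pi}\int F^2dp.$$

Let $m_j=M(\varphi_{c_j^+})-M(\varphi_{c_j})$. By Eqs. (2.5) and (7.1), the Hamiltonian of soliton $j$ changes by $-c_jm_j+O(\varepsilon^{16/5})$. Hence

$$m_1+m_2=-M_r+o(\varepsilon^3),\qquad c_1m_1+c_2m_2=H_r+o(\varepsilon^3).$$

The solution of this system is

$$m_1=\frac{H_r+c_2M_r}{D}+o(\varepsilon^3),\qquad m_2=-\frac{H_r+c_1M_r}{D}+o(\varepsilon^3).$$

Since $m_j=(\sqrt{c_j}+o(1))(c_j^+-c_j)$, this is Eq. (3.6). The theorem is proved. ∎

**Proof of the corollary.** Suppose that such convergence holds. The two outgoing lines meet at a point $(t_*,x_*)$ with $|t_*|\le T_\varepsilon/2$. The function $u(t_*-t,x_*-x)$ is then an incoming solution of Eq. (2.1).

Apply Eq. (6.1) to it at the time $t_*-T_\varepsilon\le-T_\varepsilon/2$, letting $t_0\to-\infty$. This shows that $u(T_\varepsilon)$ lies within $O(\varepsilon^{10})$ of a sum of two well-separated solitons with speeds $c_1$ and $c_2$. Local uniqueness of the orthogonal decomposition forces $\|\eta(T_\varepsilon)\|_X=O(\varepsilon^{10})$. This contradicts Eq. (3.7), because $F\not\equiv0$. ∎

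## 8. Conclusion

We have proved that, at sufficiently weak rotation, the collision of two Ostrovsky solitons with any prescribed distinct positive speeds is inelastic. To leading order, the radiation consists of long waves with wavenumbers of order $\varepsilon$ and the spectrum (3.5). The smaller soliton supplies both the radiated energy and the gain of the larger one, according to Eqs. (3.3) and (3.6). This establishes, and makes quantitative, the elementary step of the champion scenario observed by Fariello et al. We have also shown that the phase shifts differ from their KdV values by a finite amount as the rotation tends to zero.

The result has three limitations. The threshold $\varepsilon_0$ is not explicit and depends on the speeds, so the theorem says nothing about the particular moderate amplitudes that were simulated. The outgoing state is controlled up to the time $\varepsilon^{-1-\theta}$, which is much longer than the collision but finite, whereas the cited results for the generalized KdV equations hold for all later times. Finally, the survival of a single soliton after many collisions on a periodic interval is not proved here and remains open.

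## References

Chen, G.-Y., Boyd, J.P. (2001). *Physica D* 155, 201.

Fariello, R., Soares, M.S., Stepanyants, Y.A. (2026). Soliton dynamics in the Ostrovsky equation with anomalous dispersion. arXiv:2603.05411.

Galkin, V.M., Stepanyants, Y.A. (1991). *J. Appl. Math. Mech.* 55, 939.

Hirota, R. (1971). *Phys. Rev. Lett.* 27, 1192.

Krylov, S.F., Yan'kov, V.V. (1980). *Sov. Phys. JETP* 52, 41.

Leonov, A.I. (1981). *Ann. N.Y. Acad. Sci.* 373, 150.

Levandosky, S., Liu, Y. (2007). *Discrete Contin. Dyn. Syst. B* 7, 793.

Linares, F., Milanés, A. (2006). *J. Differential Equations* 222, 325.

Liu, Y., Ohta, M. (2008). *Proc. Amer. Math. Soc.* 136, 511.

Liu, Y., Varlamov, V. (2004). *J. Differential Equations* 203, 159.

Martel, Y. (2005). *Amer. J. Math.* 127, 1103.

Martel, Y., Merle, F. (2011). *Ann. of Math.* 174, 757.

Martel, Y., Merle, F., Mizumachi, T. (2010). *Arch. Ration. Mech. Anal.* 196, 517.

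Martel, Y., Merle, F., Tsai, T.-P. (2002). *Comm. Math. Phys.* 231, 347.

Muñoz, C. (2010). *Int. Math. Res. Not.* 2010, 1624; arXiv:0903.1240.

Obregon, M.A., Stepanyants, Y.A. (1998). *Phys. Lett. A* 249, 315.

Ostrovsky, L.A. (1978). *Oceanology* 18, 119.

Ostrovsky, L.A., Stepanyants, Y.A. (2016). *Physica D* 333, 266.

Posukhovskyi, I., Stefanov, A. (2020). *Stud. Appl. Math.* 144, 548; arXiv:1810.04224.

Weinstein, M.I. (1985). *SIAM J. Math. Anal.* 16, 472.

Zakharov, V.E., Pushkarev, A.N., Shvets, V.F., Yan'kov, V.V. (1988). *JETP Lett.* 48, 83.

Zhang, P., Liu, Y. (2010). *Arch. Ration. Mech. Anal.* 196, 811.
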